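\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\rr{{\bf r}}
\begin{document}

\title{Driven diffusion with strong correlated disorder beyond one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mobility $\mu(F)$ of an overdamped particle pulled by a force $F$ through a Gaussian random potential is known exactly in one dimension. We obtain its low-temperature behavior in higher dimensions $d$, where barriers can be bypassed. We prove two variational bounds on $\ln\mu$, both expressed through the depth and the statistical cost of a single trap. For Coulomb-like correlations in three dimensions we find the optimal trap in closed form. This gives the Poole--Frenkel law with the exact coefficient $8/(3\pi)$, in place of the one-dimensional value $2$. For correlations decaying as $r^{-n}$ with $n\le d-2$, the field-induced correction to $\ln\mu$ scales as $F^{n/(n+1)}$. For finite-range disorder the correction has the opposite sign.
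\end{abstract}
\maketitle

We study the drift of a particle under a constant force $F$ in an infinite medium with Gaussian disorder of r.m.s.\ amplitude $V_0$. On a line, the mobility has been calculated exactly by Pryadko and Lin\cite{PL} and in earlier work\cite{DPK,SLV}. For strong disorder with the correlation function $(\xi_1/r)^n$, its logarithm grows as $F^{n/(n+1)}$. In the Coulomb case, $n=1$,
\begin{equation}
\ln\frac{\mu}{\mu_0}\simeq-\frac{V_0^2}{T^2}+2\alpha^{1/2},\qquad
\alpha\equiv\frac{F\xi_1V_0^2}{T^3},
\label{1d}
\end{equation}
where $\mu_0$ is the mobility without disorder. That solution depends on the particle having to climb every barrier. We prove that in three dimensions (3D) it is replaced by
\begin{equation}
\ln\frac{\mu}{\mu_0}\simeq-\frac{V_0^2}{2T^2}+\frac{8}{3\pi}\,\alpha^{1/2}.
\label{3d}
\end{equation}
The precise statement is Eq.~(\ref{main}). It follows from general bounds on the mobility [Eq.~(\ref{bounds})]. These also establish the exponent $n/(n+1)$ for all $n\le d-2$ [Eq.~(\ref{power})], and show that the one-dimensional picture fails for finite-range disorder [Eq.~(\ref{short})].

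The case $d=3$, $n=1$ describes a charge moving among frozen, randomly oriented dipoles\cite{NV}. It is the standard explanation of the Poole--Frenkel law, $\ln\mu\propto F^{1/2}$, observed in polar organic glasses. To our knowledge, in 3D this explanation has so far rested on simulations and on analogy with the line\cite{CDM,review}.

{\bf Diffusion in $d$ dimensions.} Let $\rr=(x,\rr_\perp)$, and let the potential energy be $V_0W(\rr)-Fx$. Here $W$ is a centered stationary Gaussian field with the correlation function $g(\rr)$, $g(0)=1$. We measure lengths in units of $\xi_1$ and times in units of $\xi_1^2/D_0$, where $D_0$ is the bare diffusion constant. The Langevin equation is
\begin{gather}
d\rr=-b^2\nabla u\,dt+\sqrt2\,d\boldsymbol\beta,\qquad u=W/b-fx,\label{sde}\\
b\equiv V_0/T,\qquad f\equiv F\xi_1T/V_0^2,\nonumber
\end{gather}
with $\boldsymbol\beta$ a standard Brownian motion. Let $\bar x(t)$ be the displacement along the force, averaged over noise and disorder. For fixed $f>0$ we define
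\begin{equation}
\frac{\mu}{\mu_0}=\lim_{t\to\infty}\frac{\bar x(t)}{b^2ft},\qquad
S(f)=\lim_{b\to\infty}\frac1{b^2}\ln\frac{\mu_0}{\mu}.
\label{S}
\end{equation}
We do not assume that these limits exist. Every inequality for $S$ below holds with upper and with lower limits. The letters $C,c$ denote positive constants independent of $b$ and $t$.

We assume that $W=\sum_{j\ge0}W_j$, where the $W_j$ are independent smooth stationary Gaussian fields with two properties. The correlation function $g_j$ of $W_j$ vanishes for $r>C2^j$. The variances of $W_j$ and of each of its derivatives are $O(2^{-2\theta j})$ for some $\theta>0$.

For examples, take a smooth, radially decreasing, compactly supported function $\chi\ge0$ with unit integral. Let $\sigma=\chi*\chi$, supported in $r\le r_0$. Finite-range disorder is $g=\sigma/\sigma(0)$. Power-law disorder is
\begin{equation}
g=\sigma*r^{-n},\qquad 0<n<d,
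\label{g}
\end{equation}
with the width of $\chi$ fixed by $g(0)=1$. To decompose it, split the scaling identity\cite{HS} $r^{-n}=c\int_0^\infty\sigma(\rr/s)s^{-n-1}ds$ at $s=2^j$. For $d=3$, $n=1$, Eq.~(\ref{g}) describes white-noise dipoles of finite size. In this case $g\le1/r$, with equality for $r\ge r_0$.

A fluctuation $W\approx bh$ has the statistical weight $\exp(-b^2\|h\|^2/2)$, where $\|h\|^2=(2\pi)^{-d}\int|\hat h|^2\hat g^{-1}d^dk$. We use the standard properties of this (Cameron--Martin) norm\cite{gauss}. Its scalar product obeys $(h,g*m)=\int h\,dm$. A function of finite norm is smooth, vanishes at infinity, and satisfies $|h|\le\|h\|$. For any continuous $h$,
\begin{equation}
\tfrac12\|h\|^2=\sup_m\Bigl\{\int h\,dm-\tfrac12\|g*m\|^2\Bigr\},
\label{norm}
\end{equation}
where $m$ runs over finite systems of point charges.

An {\em escape path} $\gamma$ is a polygonal line that starts at the origin and ends with a ray in the direction of the force. The escape level of a potential $v$, and the depth of the trap $h$, are
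\begin{equation}
H[v]=\inf_\gamma\sup_{\gamma}v,\qquad D[h]=H[h-fx]-h(0).
\end{equation}
For $v=h-fx$ and $H'<H[v]$, call the component of $\{v<H'\}$ that contains the origin the {\em basin}. If $h$ vanishes at infinity, the basin is bounded. Otherwise the ray from one of its distant points would complete an escape path below $H[v]$.

A trap matters only if the particle can get in. We call $h$ {\em open} if it is axially symmetric and compactly supported, $D[h]>0$, and $\partial_xh<f$ on the negative $x$ axis. The general result, proved after its applications, is
\begin{equation}
S_-(f)\le S(f)\le S_+(f).
\label{bounds}
\end{equation}
Here $S_+$ is the supremum of $D[h]-\|h\|^2/2$ over all $h$ of finite norm, and $S_-$ is the supremum over the open ones. On a line, $S_+=\max_{x\ge0}[1-g(x)-fx]$, which is the saddle-point value of the exact formula\cite{PL}.

It is convenient to separate the central well by writing $h=\phi-g$. Since $(h,g)=h(0)$,
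\begin{gather}
D[h]-\tfrac12\|h\|^2=\tfrac12+G[\phi],\nonumber\\
G[\phi]\equiv H[\phi-g-fx]-\tfrac12\|\phi\|^2.\label{G}
\end{gather}
Thus $\phi$ is a ridge that has to block every way out of the well.

{\bf Finite-range disorder.} For $d\ge2$ and small $f$,
\begin{equation}
S(f)\ge\tfrac12+cf^{1/2},
\label{short}
\end{equation}
with $c$ independent of $f$. The correction lowers the mobility, whereas on a line the force raises it.

To see this, let $\Sigma$ be the capped tube formed by the points at distance $2r_0$ from the negative $x$ axis. Take $\phi=g*m$, where $m$ has the surface density $C\max\{\epsilon+f(x+r_0),0\}$ on $\Sigma$. For a suitable $C$ we have $\phi-g-fx\ge\epsilon$ on $\Sigma$, and every escape path crosses $\Sigma$. The trap is open because $\phi$ vanishes on the negative axis. For $\epsilon\ge f$ the cost is $\|\phi\|^2=O(\epsilon^3/f+\epsilon^2)$. Choosing $\epsilon$ to be a small multiple of $f^{1/2}$ gives Eq.~(\ref{short}).

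{\bf Power-law correlations.} Let $d\ge3$ and $0<n\le d-2$, so that $g$ is superharmonic. We show that for small $f$
\begin{equation}
\max_R\min\Bigl\{\frac{g(R)}4,\frac{fR}{20d}\Bigr\}\le\frac12-S\le\min_R\{g(R)+fR\}.
\label{power}
\end{equation}
Both sides are of order $f^{n/(n+1)}$.

For the right inequality take the open trap $h=-\sum_{j\le J}g_j$. It has $\|h\|\le1$, and $h-fx\ge-g(R)-fR$ on the sphere $r=R$. It remains to let $J\to\infty$.

For the left inequality take any $\phi$ and any $H'<H[\phi-g-fx]$. Let $\nu_0$ be the distribution of the point where a free Brownian motion from the origin leaves the basin. (If the basin is empty, $\nu_0$ is a unit mass at the origin.) For any probability measure $\nu$ on the support of $\nu_0$ we have $H'\le\int(\phi-g-fx)\,d\nu$, that is,
\begin{align}
H'-\tfrac12\|\phi\|^2\le{}&\tfrac12\|g*\nu\|^2-\int(g+fx)\,d\nu\nonumber\\
&-\tfrac12\|\phi-g*\nu\|^2.\label{dual}
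\end{align}
Superharmonicity gives $g*\nu_0\le g$, so that $\|g*\nu_0\|^2\le\bar g\equiv\int g\,d\nu_0$. Also, $\int x\,d\nu_0=0$. Choose
\[
d\nu=\Bigl[1+\tfrac1{20}\Bigl({\rm sgn}\,x-\int{\rm sgn}\,x\,d\nu_0\Bigr)\Bigr]d\nu_0 .
\]
The bracket lies between $0.9$ and $1.1$. Hence the right side of Eq.~(\ref{dual}) is at most $-\bar g/4-(f/20)\int|x|\,d\nu_0$.

Let $P_R$ be the probability that the Brownian motion reaches $r=R$ before leaving the basin. Then $\bar g\ge(1-P_R)g(R)$. Stop the motion at the earlier of these two events. As $|x|$ is subharmonic and $x^2-r^2/d$ is harmonic, the stopped position obeys
\[
\int|x|\,d\nu_0\ge\langle|x|\rangle\ge\frac{\langle x^2\rangle}R=\frac{\langle r^2\rangle}{Rd}\ge\frac{RP_R}d .
\]
This proves Eq.~(\ref{power}). The choice $\nu=\nu_0$ in Eq.~(\ref{dual}) gives another useful bound,
\begin{equation}
G[\phi]\le-\tfrac12\|g*\nu_0\|^2-\tfrac12\|\phi-g*\nu_0\|^2+o(1)\le-\tfrac14\|\phi\|^2+o(1),
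\label{apriori}
\end{equation}
where $o(1)$ disappears as $H'\to H$.

{\bf Coulomb correlations.} For $d=3$, $n=1$ and all sufficiently small $f$,
\begin{equation}
\frac8{3\pi}f^{1/2}\le\frac12-S(f)\le\frac8{3\pi}f^{1/2}+Cf,
\label{main}
\end{equation}
with $C$ independent of $f$. Since $b^2f^{1/2}=\alpha^{1/2}$, this is Eq.~(\ref{3d}) with the error $O(F\xi_1/T)+o(V_0^2/T^2)$. The key step is the sharp inequality
\begin{equation}
H\Bigl[\phi-\frac1r-x\Bigr]\le\frac1{8\pi}\int|\nabla\phi|^2-\frac8{3\pi},
\label{sharp}
\end{equation}
valid for every smooth $\phi$ that vanishes at infinity.

We first construct the extremal ridge. Introduce oblate spheroidal coordinates by $x=\zeta\eta$ and $r^2=1+\zeta^2-\eta^2$, with real $\zeta$ and $0\le\eta\le1$. The surface $\zeta=0$ is the unit disk in the plane $x=0$, and $\eta=0$ is the rest of that plane. Let
\begin{equation}
\Psi=\frac2\pi\Bigl[\frac1r\arctan\frac\eta r-\eta\,(1+\zeta\arctan\zeta)\Bigr].
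\label{Psi}
\end{equation}
This function is even in $x$ and vanishes at $\eta=0$. It is harmonic for $\eta>0$, $r>0$. Indeed, the axially symmetric Laplacian is proportional to $\partial_\zeta(1+\zeta^2)\partial_\zeta+\partial_\eta(1-\eta^2)\partial_\eta$, which annihilates both the second term and $\arctan\zeta$. Inversion in the unit sphere takes $|\zeta|$ to $\eta/r$, so the first term is the Kelvin transform of $\arctan|\zeta|$.

Since $\arctan s<s$, we have $\Psi<0$ for $r\ge1$, $\eta>0$. On the open disk the bracket in Eq.~(\ref{Psi}) equals $(1-\eta^2)^{-1/2}\arcsin\eta-\eta>0$. The region $\Psi>0$, which we call the {\em lens}, therefore contains the open disk and lies inside the unit ball. At the rim of the disk the expansion of $\Psi$ starts with $\eta^3-3\eta\zeta^2$, so $\nabla\Psi$ is bounded there.

The optimal total potential $w$ and the ridge $\phi_*$ are
\begin{equation}
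w=\begin{cases}-\Psi,&x\le0,\\-|\Psi|,&x\ge0,\end{cases}\qquad
\phi_*=w+\frac1r+x.
\label{w}
\end{equation}
The function $w$ is harmonic across the punctured disk, and across the rest of the plane by odd reflection. For $x>0$ it is superharmonic. The rim has zero capacity and $w$ is continuous there, so the rim carries no charge. Consequently $-\Delta\phi_*=4\pi\nu_*$, where $\nu_*$ is a positive measure on the downstream face of the lens. On that face $w=0$.

Expanding Eq.~(\ref{Psi}) at small and large $r$ gives
\[
\phi_*(0)=\frac4\pi,\qquad \phi_*=\frac1r+\frac4{3\pi}\frac x{r^3}+O(r^{-3}).
\]
Thus $\nu_*$ has unit mass, $\int r^{-1}d\nu_*=4/\pi$, and $\int x\,d\nu_*=4/(3\pi)$. Because $\phi_*=1/r+x$ on the support of $\nu_*$,
\begin{equation}
\frac1{8\pi}\int|\nabla\phi_*|^2=\frac12\int\Bigl(\frac1r+x\Bigr)d\nu_*=\frac8{3\pi}.
\label{energy}
\end{equation}
Every escape path crosses the boundary of the lens, so $H[w]\ge0$.

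Next we show that no other ridge does better. Let $p=\max(\Psi,0)$. Let $q=\max(-\Psi,0)$ for $x>0$, and $q=0$ otherwise. Then $w=-p$ where $p>0$, and $w=-q$ where $q>0$. Away from the origin both functions are continuous, nonnegative, and harmonic where positive, hence subharmonic. For $x>0$, $p-q$ is harmonic and $p+q=-w$. Therefore, away from the origin,
\begin{equation}
\Delta p\ge2\pi\nu_*,\qquad\Delta q\ge2\pi\nu_* .
\label{pq}
\end{equation}

Given $\phi$ with a finite Dirichlet integral, take $H'<H[\phi-1/r-x]$ and put $v=\phi-1/r-x-H'$. Write $\max(-v,0)=\tilde p+\tilde q$, where $\tilde p$ is the part in the basin and $\tilde q$ is the part outside it. Both $p$ and $\tilde p$ have compact support, while $q$ and $\tilde q$ vanish near the origin.

On the set $\{\tilde p>0,q>0\}$ we have $\nabla(v-w)=\nabla q-\nabla\tilde p$. On the disjoint set $\{\tilde q>0,p>0\}$ we have $\nabla(v-w)=\nabla p-\nabla\tilde q$. Apply $|{\bf a}-{\bf a}'|^2\ge-4{\bf a}\cdot{\bf a}'$ on both sets, integrate by parts, and use Eq.~(\ref{pq}):
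\begin{align}
\int|\nabla(\phi-\phi_*)|^2&\ge-4\int(\nabla\tilde p\cdot\nabla q+\nabla\tilde q\cdot\nabla p)\nonumber\\
&\ge8\pi\!\int(\tilde p+\tilde q)\,d\nu_*\ge-8\pi\!\int v\,d\nu_*.\label{cert}
\end{align}
Since $w=0$ on the support of $\nu_*$,
\[
\int v\,d\nu_*=\frac1{4\pi}\int\nabla\phi_*\cdot\nabla(\phi-\phi_*)-H'.
\]
Substitution in Eq.~(\ref{cert}) yields $8\pi H'\le\int|\nabla\phi|^2-\int|\nabla\phi_*|^2$. With Eq.~(\ref{energy}), this proves Eq.~(\ref{sharp}). For comparison, $\phi=0$ gives $2$ instead of $8/(3\pi)\approx0.849$, and the best equipotential sphere centered at the well gives $2\cdot3^{-3/4}\approx0.877$.

It remains to restore the short-distance cutoff. As $\hat g=4\pi\hat\sigma/k^2$ with $0\le\hat\sigma\le1$,
\begin{equation}
\|\sigma*\phi\|^2\le\frac1{4\pi}\int|\nabla\phi|^2\le\|\phi\|^2.
\label{norms}
\end{equation}
Suppose that $G[\phi]>-8f^{1/2}/(3\pi)$. Then the escape level exceeds $-f^{1/2}$, and Eq.~(\ref{apriori}) gives $|\phi|\le\|\phi\|\le2f^{1/4}$. For small $f$ the potential $\phi-g-fx$ in the core $r\le r_0$ is then strictly below the escape level. Replacing $g$ by $1/r$ only lowers the potential in the core, so it leaves that level unchanged. Rescaling lengths by $f^{-1/2}$ and $\phi$ by $f^{1/2}$, and using Eq.~(\ref{norms}), we contradict Eq.~(\ref{sharp}). This proves the left half of Eq.~(\ref{main}).

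For the right half take $\phi=\sigma*\phi_f$, where $\phi_f(\rr)=f^{1/2}\phi_*(f^{1/2}\rr)$. The total potential is the convolution of $\sigma$ with $f^{1/2}w(f^{1/2}\rr)$. The latter function vanishes on the boundary of the rescaled lens and has gradient $O(f)$ nearby. Hence $H\ge-Cf$, and Eqs.~(\ref{energy}), (\ref{norms}) give $G\ge-8f^{1/2}/(3\pi)-Cf$.

For small $f$, $\phi_f$ is harmonic within the distance $r_0$ of the negative axis, so $\phi=\phi_f$ on that axis. There, with $s=|x|$,
\[
\phi_*-x=\frac2\pi\bigl[1+(s+s^{-1})\arctan s\bigr].
\]
This increases strictly with $s$, and $-g$ does not decrease. So $h=\phi-g$ has $\partial_xh<f$ on the negative axis. Finally, $\phi_*-1/r=O(r^{-2})$, with gradient $O(r^{-3})$. A smooth radial cutoff of this function at a large distance makes the trap open, with an arbitrarily small change in $D[h]$ and $\|h\|$. This completes the derivation of Eq.~(\ref{main}).

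{\bf Proof of the general bounds.} The difficulty in Eq.~(\ref{bounds}) is that the particle selects the disorder it sees, and that the correlations are long-ranged. We show that this selection changes probabilities only by powers of $b$. In this part $b$ is large, constants may depend on $f$, and the terms $O(\ln t)$ may depend on $b$. By stationarity we can start the particle uniformly in a unit cube at the origin.

{\em Disorder along the trajectory.} Divide space into cubic cells of side $b^{-2}$. Let $N_t$ be the mean number of cells visited up to time $t$, and let $W^B$ be the field viewed from the center of the cell $B$. With $P$ denoting probability over noise and disorder, define the probability distribution
\[
Q(A)=N_t^{-1}\sum_BP(B\text{ is visited by time }t,\ W^B\in A).
\]
If $A$ depends only on $W_0,\dots,W_J$ in the ball $r\le2^J$, then
\begin{equation}
Q(A)\le C(2^Jb^2)^dP(A).
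\label{Q}
\end{equation}
Indeed, to visit $B$ the particle must reach the ball of radius $C2^J$ around it. That event is determined by the noise, the starting point, and the field outside the ball, so it is independent of $W^B\in A$. The mean number of such balls reached is at most $C(2^Jb^2)^dN_t$.

Introduce
\[
Y=\sup_{j,k\ge0}\frac{2^{\theta j}}{\sqrt{1+j+k}}\sup_{r\le2^k}\bigl(|W_j|+|\nabla W_j|\bigr).
\]
The supremum of $2^{\theta j}(|W_j|+|\nabla W_j|)$ over a unit ball has a Gaussian tail, uniformly in $j$\cite{gauss}. Sum over unit balls and over $j,k$, using Eq.~(\ref{Q}) with $J=\max(j,k)$. This gives $P(Y>s)\le Ce^{-cs^2}$ and, uniformly in $t$,
\begin{equation}
Q(Y>s)\le Cb^{2d}e^{-cs^2}.
\label{tail}
\end{equation}
By construction,
\begin{equation}
|W|+|\nabla W|\le CYL(r),\qquad L(r)\equiv\sqrt{\ln(2+r)}.
\label{growth}
\end{equation}
The sum of the terms with $j>J$ obeys the same bound with a constant that tends to zero as $J\to\infty$.

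Equations (\ref{sde}) and (\ref{growth}) imply that the moments of $\max_{s\le t}r(s)$ grow at most as powers of $t$. In particular, $N_t$ is finite, and $\langle\ln[1+r(t)]\rangle$, $\langle|W(\rr(t))|\rangle$ and $\bar x(t+1)-\bar x(t)$ are all $O(\ln t)$.

Call a cell {\em calm} if $|W^B|+|\nabla W^B|\le b^{1/2}L(r)$ everywhere. By Eq.~(\ref{tail}), the $Q$-probability that a cell is not calm is at most $Cb^{2d}e^{-cb}$.

{\em Number of visited cells.} Let ${\cal E}(\psi)=\int|\nabla\psi|^2e^{-b^2u}$ and
\[
Z(\rr)=\int_0^\infty e^{b^2[u(\rr+s\hat{\bf x})-u(\rr)]}ds .
\]
On each line parallel to the force, apply Hardy's inequality $\int\psi_y^2\,dy\ge\int\psi^2dy/(4y^2)$ in the variable $y=\int_x^\infty e^{b^2u}dx'$. For compactly supported $\psi$ it gives
\[
{\cal E}(\psi)\ge\int\lambda\psi^2e^{-b^2u},\qquad\lambda\equiv\min\{1,(2Z)^{-2}\}.
\]
Hence the Feynman--Kac semigroup with the weight $\exp\int_0^t\lambda\,ds$ is a contraction in $L^2(e^{-b^2u})$. Apply it to the function $e^{b^2u/2}(1+r)^{-d}$, whose norm is a finite constant. The noise average of
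\[
(1+r(t))^{-d}\exp\Bigl[\int_0^t\lambda(\rr(s))\,ds+\frac{b^2}2u(\rr(t))\Bigr]
\]
is then at most $C(\int e^{b^2u})^{1/2}$, where the integral is over the starting cube. Jensen's inequality and the disorder average yield
\[
\Bigl\langle\int_0^t\lambda\,ds\Bigr\rangle\le\tfrac12b^2f\,\bar x(t)+O(\ln t).
\]
Within a unit distance of a calm cell, $|\nabla u|\le C$ and $u(\rr+s\hat{\bf x})-u(\rr)\le-fs/2$, so that $\lambda=1$. After entering such a cell, the particle spends a mean time of at least $cb^{-4}$ in it and its neighbors during the next unit of time. Calm cells account for at least half of $N_t$. Therefore
\begin{equation}
N_t\le Cb^6\,\bar x(t)+O(\ln t).
\label{range}
\end{equation}

{\em Residence times and the bound $S\le S_+$.} For fixed disorder, let $\tau_B$ be the mean total time spent in $B$, maximized over starting points. By the Markov property,
\begin{equation}
t\le N_t\langle\tau_B\rangle_Q .
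\label{time}
\end{equation}
Put the origin at the center of $B$. Let $B'$ be the union of $B$ and its neighbors, and let $\kappa=\sup_{B'}|\nabla u|$. For an escape path $\gamma$ define
\[
Z_\gamma=\sup_{{\bf z}\in B'}\int_{\gamma+{\bf z}}e^{b^2[u-u(0)]}ds .
\]
Let $\psi(\rr)$ be the mean time spent in $B$ before leaving a large ball, starting from $\rr$. Write $\psi({\bf z})$ as the integral of $-\nabla\psi$ along $\gamma+{\bf z}$, apply the Schwarz inequality, and integrate over ${\bf z}$:
\[
\int_{B'}\psi^2\le C_\gamma Z_\gamma e^{b^2u(0)}{\cal E}(\psi).
\]
Since $(\Delta-b^2\nabla u\cdot\nabla)\psi=-1_B$, we have ${\cal E}(\psi)=\int_B\psi e^{-b^2u}$. The r.m.s.\ value of $\psi$ on $B'$ is thus at most $C_\gamma Z_\gamma e^{C\kappa}$.

On a ball of radius $\ell\sim b^{-2}/(1+\kappa)$ the drift is $O(1/\ell)$. There the local maximum principle\cite{GT} bounds $\psi$ at the center by $C$ times its r.m.s.\ value on the ball, plus $C\ell^2$. The maximum of $\psi$ is attained on the closure of $B$. Letting the large ball grow, we obtain
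\begin{equation}
\tau_B\le C_\gamma e^{C\kappa}(1+Z_\gamma).
\label{res}
\end{equation}

Fix a large constant $M$. If $Y>Mb$, take a straight ray for $\gamma$. Equations (\ref{growth}), (\ref{res}) and $L(s)\le C(1+s^{1/3})$ give
\[
\ln\tau_B\le Cb^{1/2}Y^{3/2}\le CM^{-1/2}Y^2 .
\]
By Eq.~(\ref{tail}), for $M$ large enough this case contributes $o(1)$ to $\langle\tau_B\rangle_Q$.

If $Y\le Mb$, then $h=W^B/b$ belongs to the set ${\cal K}$ of functions whose values and local Lipschitz constants are bounded by $CML(r)$. This set is compact under locally uniform convergence. The functional $D_\gamma[h]=\sup_\gamma(h-fx)-h(0)$ is continuous on ${\cal K}$, and Eq.~(\ref{res}) gives $\tau_B\le C_{\gamma,M}\exp(b^2D_\gamma[h])$.

Fix $\delta>0$. By Eq.~(\ref{norm}) and the definition of $S_+$, for every $h\in{\cal K}$, of finite norm or not, there are $\gamma$ and $m$ with
\[
D_\gamma[h]<S_++\delta+\int h\,dm-\tfrac12\|g*m\|^2 .
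\]
The inequality persists near $h$, so finitely many pairs $(\gamma_i,m_i)$ serve all of ${\cal K}$. Hence
\[
\tau_B\le Ce^{b^2(S_++\delta)}\sum_i\exp\Bigl[b\!\int\! W^Bdm_i-\frac{b^2}2\|g*m_i\|^2\Bigr].
\]
For a large $J$ independent of $b$, dropping the fields $W_j$ with $j>J$ costs at most a factor $e^{\delta b^2}$. After that, each term of the sum has $P$-average at most one, and Eq.~(\ref{Q}) applies. As $S_+\ge0$, we get $\langle\tau_B\rangle_Q\le Cb^{2d}e^{b^2(S_++2\delta)}$ for all $t$. Together with Eqs.~(\ref{range}) and (\ref{time}), this proves $S\le S_+$.

{\em Capture and the bound $S\ge S_-$.} Fix an open trap $h$ of depth $D$, and $0<\delta<D/4$. Let $\Omega$ be its basin at the level $H-\delta$. Choose $K$ so that $\Omega$ and the support of $h$ lie in the ball $r<K/2-2$. Let $t_k$ be the first time the particle reaches the plane $x=kK$, $k\ge1$. Let $E_{kB}$ be the event that $t_k\le t$ and that the plane is reached in the cell $B$. The mean number of planes reached is $\Pi_t=\sum_{k,B}P(E_{kB})$, and $\bar x(t)\le K(\Pi_t+1)$. By Eq.~(\ref{range}), cells that are not calm contribute at most
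\[
Cb^{2d}e^{-cb}N_t\le\Pi_t/4+O(\ln t)
\]
to this sum.

Let $h_B$ be the trap centered $K/2$ downstream of the center of $B$. It vanishes for $x\le kK$, so adding $bh_B$ to $W$ does not affect $E_{kB}$. Let $A_B$ be the event that $B$ is calm for the field $W-bh_B$. The Cameron--Martin formula\cite{gauss} gives
\[
P(E_{kB},A_B)=\bigl\langle e^{-b\omega-b^2\|h\|^2/2};\ E_{kB},\ B\text{ calm}\bigr\rangle .
\]
Here $\omega$ is the Gaussian variable with $\langle\omega W(\rr)\rangle=h_B(\rr)$ and variance $\|h\|^2$. It is independent of the field in $x\le kK$, hence of $E_{kB}$. Since $P(\omega>b^{1/2})\le1/4$ for large $b$,
\begin{equation}
\sum_{k,B}P(E_{kB},A_B)\ge e^{-b^2\|h\|^2/2-b^{3/2}}\Bigl[\frac{\Pi_t}2-O(\ln t)\Bigr].
\label{count}
\end{equation}

On $A_B$, the potential $u$ and its gradient differ from those of $h_B-fx$ by $O(b^{-1/2})$ within the distance $2K$ of $B$. Choose $\epsilon<1$ so that $h-fx$ varies by less than $\delta/2$ over distances $\epsilon$. In the time variable $b^2t$ the noise has amplitude $O(1/b)$, and the axis of an open trap is a flow line leading to its center. By Gronwall's inequality, with probability tending to one the particle follows this axis and is within $\epsilon$ of the center after a fixed time of order $b^{-2}$.

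For a drift bounded by $Cb^2$, the transition density over the time $b^{-4}$ is at most $Cb^{2d}$\cite{aronson}. So the trajectories just described arrive with a density at most $Cb^{2d}$. Any bound of the form ${\rm const}\times e^{-b^2u}$ on the density is preserved in time. At any later moment, the probability of finding such a trajectory within $\epsilon$ of $\partial\Omega$ is therefore at most $Cb^{2d}e^{-b^2(D-3\delta)}$. A particle that touches $\partial\Omega$ stays within that layer for a mean time of at least $cb^{-4}$. Hence its probability to leave $\Omega$ within the time $\Theta=e^{b^2(D-4\delta)}$ tends to zero.

Thus, given $E_{kB}$ and $A_B$, we have $t_{k+1}-t_k\ge\Theta$ with probability at least $1/2$. At most $t/\Theta+1$ such delays can begin before the time $t$. Equation (\ref{count}) now gives
\[
\limsup_{t\to\infty}\frac{\bar x(t)}t\le4K\exp\bigl[-b^2(D-4\delta-\tfrac12\|h\|^2)+b^{3/2}\bigr].
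\]
This proves $S\ge S_-$ and completes the proof of Eq.~(\ref{bounds}).

{\bf Comparison with earlier work.} For $d>1$, the closest analytic results known to us are weak-disorder perturbation theory\cite{pert}, a zero-field renormalization-group estimate\cite{DC}, and a single-saddle estimate that reproduces the one-dimensional exponent\cite{review}. Simulations of hopping in a 3D dipolar glass with lattice constant $a$ are summarized by the fit\cite{CDM,review}
\[
\ln\frac\mu{\mu_0}\approx-0.36\,b^2+0.78\,(b^{3/2}-2)\Bigl(\frac{Fa}{V_0}\Bigr)^{1/2}.
\]
For that lattice $\xi_1\approx0.76a$. Equation (\ref{3d}) then predicts $0.74$ for the fitted coefficient $0.78$, while Eq.~(\ref{1d}) predicts $1.74$. The agreement is only suggestive. The simulations use lattice hopping at moderate $b$, and their field-independent coefficient, $0.36$, is well below the asymptotic value $1/2$.

Several ideas used above are borrowed. Optimal traps, and the loss of mobility in dead ends, go back to the theory of hopping in strong fields\cite{NS}. Trapping of biased walks has been treated rigorously for independent conductances and percolation\cite{FH}. The electrostatic cost of a separating surface appears in the study of disconnection for the Gaussian free field\cite{sznitman}. Equation (\ref{cert}) adapts the convexity argument for segregated states and harmonic maps into trees\cite{CTV}. The function $\Psi$ is built from classical potentials branched along a circle, and the cancellation at the rim is the condition studied for two-valued harmonic functions\cite{branched}. The covering argument is the usual one of large-deviation theory. We have not found Eqs.~(\ref{bounds}), (\ref{main}) or (\ref{sharp}) in the literature.

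{\bf Conclusions.} At low temperature, driven diffusion in several dimensions is limited by rare wells whose every exit is blocked by a ridge. For Coulomb-like correlations in 3D, the optimal trap is a lens of radius $V_0(\xi_1/FT)^{1/2}$ with a ridge on its downstream face. It gives the Poole--Frenkel law with the coefficient $8/(3\pi)$, independent of the form factor of the dipoles. The exponent $n/(n+1)$ holds for all $n\le d-2$, but not for finite-range disorder, where dead ends reverse the sign of the correction.

These results concern the disorder-averaged drift in the continuum model, with $V_0/T\to\infty$ taken at fixed $f$. They do not determine the prefactor or the crossover to linear response. The coefficient for other $n$ and $d$, and the value of $n$ at which the correction changes sign, remain open.

\begin{thebibliography}{99}
\bibitem{PL} L. P. Pryadko and J.-X. Lin, {\em Driven classical diffusion with strong correlated disorder}, arXiv preprint (August 2004).
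\bibitem{DPK} D. H. Dunlap, P. E. Parris, and V. M. Kenkre, Phys. Rev. Lett. {\bf 77}, 542 (1996); P. E. Parris, M. Ku\'s, D. H. Dunlap, and V. M. Kenkre, Phys. Rev. E {\bf 56}, 5295 (1997).
\bibitem{SLV} S. Scheidl, Z. Phys. B {\bf 97}, 345 (1995); P. Le Doussal and V. M. Vinokur, Physica C {\bf 254}, 63 (1995).
\bibitem{NV} S. V. Novikov and A. V. Vannikov, J. Phys. Chem. {\bf 99}, 14573 (1995).
\bibitem{CDM} S. V. Novikov, D. H. Dunlap, V. M. Kenkre, P. E. Parris, and A. V. Vannikov, Phys. Rev. Lett. {\bf 81}, 4472 (1998).
\bibitem{review} S. V. Novikov, arXiv:1303.4605; arXiv:2002.08985.
\bibitem{HS} C. Hainzl and R. Seiringer, Lett. Math. Phys. {\bf 61}, 75 (2002).
\bibitem{gauss} V. I. Bogachev, {\em Gaussian Measures} (AMS, Providence, 1998).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Theorem 9.20.
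\bibitem{aronson} D. G. Aronson, Bull. Amer. Math. Soc. {\bf 73}, 890 (1967).
\bibitem{pert} S. V. Novikov, arXiv:2002.08618.
\bibitem{DC} M. Deem and D. Chandler, J. Stat. Phys. {\bf 76}, 911 (1994).
\bibitem{NS} Nguyen Van Lien and B. I. Shklovskii, Solid State Commun. {\bf 38}, 99 (1981).
\bibitem{FH} A. Fribergh, arXiv:1107.0706; A. Fribergh and A. Hammond, arXiv:1103.1371.
\bibitem{sznitman} A.-S. Sznitman, J. Math. Soc. Japan {\bf 67}, 1801 (2015).
\bibitem{CTV} M. Conti, S. Terracini, and G. Verzini, arXiv:math/0312210; M. Gromov and R. Schoen, Publ. Math. IH\'ES {\bf 76}, 165 (1992).
\bibitem{branched} A. Sommerfeld, Proc. London Math. Soc. {\bf 28}, 395 (1897); A. Haydys, R. Mazzeo, and R. Takahashi, arXiv:2307.06227; D. Yan, arXiv:2503.19286.
\end{thebibliography}

\end{document}
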